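\documentclass[a4paper,11pt]{article}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{definition}[lem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fp}{\operatorname{f.p.}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Complete asymptotic expansions and optimal remainders\\ for the convection-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
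\maketitle

\begin{abstract}
We study global solutions to $\partial_tu-\Delta u=a\cdot\nabla f(u)$ in $\R^n$, where $f$ is homogeneous of order $p>1+1/n$.
For data of any size with nonzero mass and $m$ moments, we obtain an expansion in self-similar profiles, with powers of $t$ and $\log t$ as coefficients, up to a relative error $o(t^{-m/2})$.
Here $m$ is arbitrary, although $f$ need not be smooth.
We show that all the powers occur, and that the conditions on the mass and the moments cannot be removed.
We also settle the questions of Kusaba on the optimality of his remainder estimates, and a question of Yamamoto on logarithmic terms for $p=2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the behavior as $t\to+\infty$ of solutions to
\begin{equation}\tag{P}\label{P}
\begin{cases}
\partial_tu-\Delta u=a\cdot\nabla f(u), & (t,x)\in(0,+\infty)\times\R^n,\\
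u(0)=u_0, & x\in\R^n.
\end{cases}
\end{equation}
Throughout, $a\in\R^n\setminus\{0\}$, $p>1+1/n$, and $f\in C^1(\R)$ satisfies
\begin{equation}\label{eq:f}
f(0)=0,\qquad |f(\xi)-f(\eta)|\le C(|\xi|^{p-1}+|\eta|^{p-1})|\xi-\eta|.
\end{equation}
We call $f$ \emph{homogeneous} if $f(\lambda\xi)=\lambda^pf(\xi)$ for $\lambda>0$ and $\xi\in\R$, as is the case for $|\xi|^p$ and $|\xi|^{p-1}\xi$.

We fix some notation. Put $\jb{x}=(1+|x|^2)^{1/2}$ and
\[
\sigma=\frac n2(p-1)-\frac12>0,\qquad M=\int_{\R^n}u_0\,dx,\qquad D=a\cdot\nabla .
\]
Let $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$, $G=G_1$, $e^{t\Delta}\varphi=G_t*\varphi$, and $(\delta_t\varphi)(x)=t^{-n/2}\varphi(t^{-1/2}x)$.
For real $m\ge0$, let $E_m$ be the space of functions with finite norm
$\norm{\varphi}_{E_m}=\norm{\jb{x}^m\varphi}_1+\norm{\varphi}_\infty$.
Remainders will be measured by $\norm{\varphi}_{m,t}=\norm{\delta_{1/t}\varphi}_{E_m}$. Note that
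\[
t^{\frac n2(1-\frac1q)}\norm{\varphi}_q\le\norm{\varphi}_{m,t}\qquad\text{for all }q\in[1,+\infty].
\]

\begin{definition}
For $u_0\in E_0$, a global solution to \eqref{P} is a function $u$ which is bounded and continuous on $[0,+\infty)$ with values in $L^1$, and on $(0,+\infty)$ with values in $L^\infty$, and which satisfies
\begin{equation}\tag{I}\label{I}
u(t)=e^{t\Delta}u_0+\int_0^tDe^{(t-s)\Delta}f(u(s))\,ds,\qquad t>0.
\end{equation}
\end{definition}

\begin{prop}[Escobedo--Zuazua \cite{EZ}; see also \cite{Z20}]\label{pro:EZ}
For each $u_0\in E_0$ there is a unique global solution $u$. It has mass $M$ at all times, it is nonnegative if $u_0$ is, and
\[
\norm{u(t)}_1\le\norm{u_0}_1,\qquad \norm{u(t)}_\infty\le C(1+t)^{-n/2}\norm{u_0}_{E_0},
\]
where $C$ does not depend on $u_0$.
\end{prop}

From now on $u$ denotes this solution.
Its leading term $MG_t$ was found in \cite{EZ}, and the next one by Zuazua \cite{Z93}.
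In the Fujita-subcritical case $\sigma<1/2$, Kusaba \cite{K} introduced the profiles $\cA_{0,0}(t)=MG_t$ and, for $k\ge1$,
\begin{align*}
\cA_{0,k}(t)&=MG_t+\int_0^1De^{(t-s)\Delta}f(MG_s)\,ds+\int_1^tDe^{(t-s)\Delta}f(\cA_{0,k-1}(s))\,ds,\\
\widetilde\cA_{0,k+1}(t)&=\cA_{0,k}(t)+\Bigl(\int_1^t\int_{\R^n}\bigl(f(\cA_{0,k}(s))-f(\cA_{0,k-1}(s))\bigr)\,dx\,ds\Bigr)DG_t .
\end{align*}

\begin{prop}[{\cite[Theorems 2.1--2.3]{K}}]\label{pro:K}
Let $k\ge1$, $k\sigma<1/2$, $u_0\in E_1$, and $q\in[1,+\infty]$. Then
\[
t^{\frac n2(1-\frac1q)}\norm{u(t)-\cA_{0,k}(t)}_q=
\begin{cases}
O(t^{-(k+1)\sigma}) &\text{if }(k+1)\sigma<1/2,\\
O(t^{-1/2}\log t) &\text{if }(k+1)\sigma=1/2,\\
O(t^{-1/2}) &\text{if }(k+1)\sigma>1/2.
\end{cases}
\]
In the second case, the bound becomes $O(t^{-1/2})$ when $\cA_{0,k}$ is replaced by $\widetilde\cA_{0,k+1}$.
In the third case, it becomes $o(t^{-1/2})$ when $\cA_{0,k}$ is replaced by $\cA_{0,k}+b\cdot\nabla G_t$ with a suitable $b\in\R^n$.
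\end{prop}

For $k=1$ and power nonlinearities, it is shown in \cite{K} that the first rate is optimal and that the logarithm in the second is superfluous.
The optimality of the first two rates for $k\ge2$ is left open there, and so is the optimality of the bounds $O(t^{-1/2})$ at the thresholds $(k+1)\sigma=1/2$.
Huang--Kusaba \cite{HK} later showed that the rate $t^{-1/2}$ is attained by suitable data of zero mass, for which all the profiles above vanish.
For $p=1+2/n$, Fukuda--Sato \cite{FS} reached the accuracy $o(t^{-1/2})$.

Other results go beyond the order $t^{-1/2}$.
Ishige--Kawakami \cite{IK} obtained approximations of arbitrary order for a wide class of parabolic equations. These involve time-dependent moments of the solution itself and are not sums of self-similar terms.
Wayne \cite{W} and Gallay--Wayne \cite{GW} used invariant manifolds in similarity variables to expand small solutions of equations with sufficiently smooth nonlinearities; resonances between eigenvalues then produce logarithms.
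For \eqref{P} with $f(\xi)=\xi^2$, Yamamoto \cite{Y} computed the first logarithmic term for $n=3,4$. For odd $n$ he obtained a self-similar expansion with error $O(t^{-(n-1)}\log t)$, and he left open whether this logarithm is present when $n\ge5$.

Our aim is an expansion in self-similar terms to every order and for every $p>1+1/n$, together with a description of the terms that really occur.
Section \ref{sec:main} contains the statements. Section \ref{sec:pre} collects the linear tools, and Section \ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

We begin by constructing the profiles. Let $L=\Delta+\frac12y\cdot\nabla+\frac n2$, so that $L\partial^\alpha G=-\frac{|\alpha|}2\partial^\alpha G$, and let $e^{\tau L}$ be its semigroup (see \eqref{eq:kernel}).
Define the Hermite polynomials $H_\alpha$ by $\partial^\alpha G=2^{-|\alpha|}\alpha!\,H_\alpha G$. Then $\int H_\alpha\,\partial^\beta G\,dy=\delta_{\alpha\beta}$, and we have the projections
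\[
\Pi_j\varphi=\sum_{|\alpha|=j}\Bigl(\int_{\R^n}H_\alpha\varphi\,dy\Bigr)\partial^\alpha G,\qquad Q_m=I-\sum_{0\le j\le m}\Pi_j .
\]
We agree that $\Pi_j=0$ if $j\notin\Z_{\ge0}$.
Let $\cO$ be the algebra of smooth functions each of whose derivatives has at most polynomial growth, and let $\cG=\{Gh;\,h\in\cO\}$.
For a vector space $\mathcal V$, we write $\mathcal V[\tau]$ for the polynomials in $\tau$ with coefficients in $\mathcal V$.
For $\gamma>0$ set
\begin{align}
R_\gamma F&=\sum_{0\le j<2\gamma}\frac{\Pi_jF}{j/2-\gamma}+\int_0^{\infty}e^{\gamma s}e^{sL}Q_{2\gamma}F\,ds, && F\in\cG,\label{eq:R}\\
S_\gamma F(\tau)&=\int_0^\tau\Pi_{2\gamma}F(s)\,ds+\sum_{r\ge0}(-\partial_\tau)^rR_\gamma^{r+1}F(\tau), && F\in\cG[\tau].\label{eq:S}
\end{align}
By Lemma \ref{lem:resolvent} below, $S_\gamma$ is a right inverse of $\partial_\tau-L-\gamma$ on $\cG[\tau]$.

Let $f$ be homogeneous and $M\ne0$. Given constants $c_\alpha$ with $c_0=M$, put $\gamma_{j,k}=j/2+k\sigma$ for $j,k\in\Z_{\ge0}$, and define
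\begin{equation}\label{eq:Phi}
\Phi_{j,0}=\sum_{|\alpha|=j}c_\alpha\partial^\alpha G,\qquad \Phi_{j,k}=S_{\gamma_{j,k}}DF_{j,k-1}\quad(k\ge1).
\end{equation}
Here the $F_{j,k}$ are the coefficients of the formal power series
\begin{equation}\label{eq:F}
\sum_{j,k}F_{j,k}X^jY^k=f(M)G^p\sum_{r\ge0}\binom pr\Biggl(\sum_{(j,k)\ne(0,0)}\frac{\Phi_{j,k}}{MG}X^jY^k\Biggr)^r .
\end{equation}
Only the $\Phi_{j',k'}$ with $j'\le j$ and $k'\le k$ enter $F_{j,k}$, and $G^{p-1}\in\cO$.
Hence this is a recursion in $\cG[\tau]$, and $\Phi_{j,k}$ depends only on the $c_\alpha$ with $|\alpha|\le j$. In particular, $\Phi_{0,k}$ depends on the datum only through $M$.
If $f$ is a polynomial, the right-hand side of \eqref{eq:F} equals $f(\sum\Phi_{j,k}X^jY^k)$, which makes sense also for $M=0$.

Let $k_*$ be the least positive integer $k$ with $kn(p-1)/2\in\Z$, and $k_*=+\infty$ if $p$ is irrational.

\begin{thm}\label{th:expansion}
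Let $f$ be homogeneous, $m\ge0$, and $u_0\in E_m$. Assume that $M\neq0$ or that $f$ is a polynomial.
Then there are unique constants $c_\alpha$, $|\alpha|\le m$, with $c_0=M$, such that
\begin{equation}\label{eq:expansion}
\Bigl\lVert u(t)-\sum_{\gamma_{j,k}\le m/2}t^{-\gamma_{j,k}}\,\delta_t\Phi_{j,k}(\log t)\Bigr\rVert_{m,t}=o(t^{-m/2})\qquad(t\to+\infty).
\end{equation}
The profile $\Phi_{j,k}$ has parity $(-1)^{j+k}$ in $y$ and degree at most $k/k_*$ in $\log t$.
In particular, there are no logarithms if $p$ is irrational.
\end{thm}

For $m=1$ this already gives the accuracy $o(t^{-1/2})$ for all $p$, including the thresholds of Proposition \ref{pro:K}. If $u_0$ has moments of all orders, the expansion is complete.

The difficulty is that $f$ has limited smoothness at $0$, while $u$ may change sign and may have tails much larger than those of $G_t$.
We therefore never expand $f(u)$ itself. We compare $u$ with a truncated expansion using only \eqref{eq:f}, and we expand $f$ along that truncation.
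Each profile is $G$ times a function of polynomial growth, so the Taylor remainder of any order still carries the factor $G^p$.

For general $f$ and $M$, the accuracy $o(t^{-m/2})$ can be reached by iterated profiles.
The next theorem is a variant of the iteration in \cite{IK} in which the coefficients are constant. For $m=1$ it is comparable to Proposition \ref{pro:K}.

\begin{thm}\label{th:general}
Assume only \eqref{eq:f}. Let $m\ge0$ and $u_0\in E_m$. There are constants $b_{k,\alpha}$, with $b_{k,0}=M$, such that the functions defined for $t\ge1$ by $\cB_{-1}=0$ and
\[
\cB_k(t)=\sum_{|\alpha|\le m,\ |\alpha|<2(k+1)\sigma}b_{k,\alpha}\partial^\alpha G_t+\int_1^tDe^{(t-s)\Delta}f(\cB_{k-1}(s))\,ds\qquad(k\ge0)
\]
satisfy $\norm{u(t)-\cB_k(t)}_{m,t}=o(t^{-\mu})$ whenever $0\le\mu\le m/2$ and $\mu<(k+1)\sigma$.
\end{thm}

We next ask which terms of \eqref{eq:expansion} are present. Put $U_\gamma=\sum_{\gamma_{j,k}=\gamma}\Phi_{j,k}$.
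If $\gamma\le m/2$ and $U_\gamma\ne0$ has degree $\ell$, then the error left by the terms with exponents less than $\gamma$ is exactly of order $t^{-\gamma}(\log t)^\ell$.

\begin{thm}\label{th:terms}
In Theorem \ref{th:expansion}, assume that $f(M)\ne0$.
\begin{itemize}
\item[\rm(1)] $U_{k\sigma}\ne0$ whenever $k\sigma\le m/2$. Moreover, for almost every $z\in\R^n$, the datum $u_0(\cdot-z)$ has $U_{\gamma_{j,k}}\ne0$ for all $\gamma_{j,k}\le m/2$.
\item[\rm(2)] Suppose that $k_*=1$ or $p=2$, and that $k_*\sigma\le m/2$. Then $U_{k_*\sigma}$ has degree exactly one.
Its leading coefficient is a nonzero multiple of $\Delta^{\sigma-1/2}DG$ if $k_*=1$, and of $\Delta^{2\sigma-1}D^2G$ if $p=2$ and $n$ is odd.
\end{itemize}
\end{thm}

For $p=2$, the first logarithm is thus $t^{-(n-1)/2}\log t$ in every even dimension and $t^{-(n-1)}\log t$ in every odd dimension $n\ge3$. This answers the question in \cite{Y}.

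We turn to Proposition \ref{pro:K}. For homogeneous $f$, put
\[
g=f'(MG),\qquad \Psi_0=\frac Mp\,G,\qquad \Psi_l=R_{l\sigma}D(g\Psi_{l-1})\quad(l\ge1),\qquad \kappa_k=\int_{\R^n}g\Psi_k\,dy .
\]

\begin{thm}\label{th:optimal}
Let $f$ be homogeneous, $k\ge1$, $u_0\in E_1$, and $f(M)\ne0$. The following expansions hold in the norm $\norm{\cdot}_{1,t}$.
\begin{itemize}
\item[\rm(1)] If $(k+1)\sigma<1/2$, then $\Psi_{k+1}\ne0$ and
\[
u(t)-\cA_{0,k}(t)=t^{-(k+1)\sigma}\delta_t\Psi_{k+1}+o(t^{-(k+1)\sigma}).
\]
\item[\rm(2)] If $(k+1)\sigma=1/2$, then there are $b,\tilde b\in\R^n$ such that
\begin{align*}
u(t)-\cA_{0,k}(t)&=t^{-1/2}\delta_t\bigl(\kappa_k(\log t)DG+\Psi_{k+1}+b\cdot\nabla G\bigr)+o(t^{-1/2}),\\
u(t)-\widetilde\cA_{0,k+1}(t)&=t^{-1/2}\delta_t\bigl(\Psi_{k+1}+\tilde b\cdot\nabla G\bigr)+o(t^{-1/2}).
\end{align*}
The function $\Psi_{k+1}+b'\cdot\nabla G$ is nonzero for every $b'\in\R^n$. Furthermore,
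\[
\kappa_k=0\ \text{ for odd }k,\qquad (-1)^{k/2}f(M)\,\kappa_k>0\ \text{ for even }k.
\]
\end{itemize}
\end{thm}

So the first rate in Proposition \ref{pro:K} is exact for every $k$, in every $L^q$, and for every datum with $f(M)\ne0$.
At the threshold, the exact rate is $t^{-1/2}\log t$ for even $k$ and $t^{-1/2}$ for odd $k$, while that of $u-\widetilde\cA_{0,k+1}$ is always $t^{-1/2}$.
The case $k=1$ of (1) and the identity $\kappa_1=0$ are due to \cite{K}.

Finally, we examine the hypotheses of Theorem \ref{th:expansion}.
We say that $u$ has an \emph{expansion of order $\mu$} if there are $U_\gamma\in L^1(\R^n)[\tau]$, $0\le\gamma\le\mu$, all but finitely many of them zero, such that
\[
\Bigl\lVert u(t)-\sum_\gamma t^{-\gamma}\delta_tU_\gamma(\log t)\Bigr\rVert_1=o(t^{-\mu}).
\]
The exponents $\gamma$ are not required to be of the form $\gamma_{j,k}$.

\begin{thm}\label{th:necessity}
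Let $f$ be homogeneous.
\begin{itemize}
\item[\rm(1)] If $f$ is not a polynomial, there are $u_0\in C_c^\infty(\R^n)$ with $M=0$ and $\mu>0$ such that $u$ has no expansion of order $\mu$.
\item[\rm(2)] If $0\le u_0\in E_0$ and $u$ has an expansion of order $\mu>0$ with all $U_\gamma\in\cG[\tau]$, then $u_0\in E_m$ for every $m<2\mu$.
\end{itemize}
\end{thm}

\begin{rem}
One question is not settled here. For rational $p$ outside the cases of Theorem \ref{th:terms} (2), we do not know whether the logarithms allowed by Theorem \ref{th:expansion} are present.
Theorem \ref{th:optimal} (2) does not decide this, since $\cA_{0,k}$ may contain logarithms of its own.
\end{rem}

\section{Preliminaries}\label{sec:pre}

We work in the similarity variables of \cite{EZ,W}: $\tau=\log t\ge0$ and $v(\tau)=\delta_{1/t}u(t)$.
The heat flow starting at $t=1$ becomes
\begin{equation}\label{eq:kernel}
(e^{\tau L}\varphi)(y)=\int_{\R^n}G_{1-\rho^2}(y-\rho z)\varphi(z)\,dz,\qquad\rho=e^{-\tau/2}.
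\end{equation}
We have $e^{\tau L}D=\rho De^{\tau L}$ and $\Pi_je^{\tau L}=e^{\tau L}\Pi_j=\rho^j\Pi_j$.
The phrase ``$w$ solves $(\partial_\tau-L)w=D\psi$'' will always mean
\[
w(\tau)=e^{\tau L}w(0)+\int_0^\tau e^{(\tau-s)L}D\psi(s)\,ds .
\]
By \eqref{I}, the function $v$ solves
\begin{equation}\label{eq:v}
(\partial_\tau-L)v=e^{-\sigma\tau}Df_\tau(v),\qquad f_\tau(\xi)=e^{np\tau/2}f(e^{-n\tau/2}\xi).
\end{equation}
The functions $f_\tau$ satisfy \eqref{eq:f} uniformly in $\tau$, and $f_\tau=f$ if $f$ is homogeneous. Hence
\begin{equation}\label{eq:Lip}
\norm{f_\tau(\varphi_1)-f_\tau(\varphi_2)}_{E_m}\le C\norm{\varphi_1-\varphi_2}_{E_m}
\end{equation}
as long as $\varphi_1,\varphi_2$ remain in a bounded subset of $L^\infty$.

The first lemma is a form of the standard decay estimate for functions with vanishing moments (cf.\ \cite[Section 2]{IK}).

\begin{lem}\label{lem:semigroup}
Let $m\ge0$ and $\varphi\in E_m$. Then, for $\tau>0$,
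\begin{equation}\label{eq:sg1}
\norm{e^{\tau L}\varphi}_{E_m}\le C\norm{\varphi}_{E_m},\qquad
\norm{e^{\tau L}D\varphi}_{E_m}\le C(1+\tau^{-1/2})\norm{\varphi}_{E_m}.
\end{equation}
Moreover, the quantity $e^{m\tau/2}\bigl(\norm{Q_me^{\tau L}\varphi}_{E_m}+\norm{Q_me^{\tau L}D\varphi}_{E_m}\bigr)$ is at most $C\norm{\varphi}_{E_m}$ for $\tau\ge2$, and it tends to $0$ as $\tau\to+\infty$.
\end{lem}

\begin{proof}
The weighted $L^1$ bounds in \eqref{eq:sg1} follow from \eqref{eq:kernel} and $\jb{y}\le\sqrt2\jb{y-\rho z}\jb{z}$.
For the $L^\infty$ bounds, use $\norm{\varphi}_\infty$ when $\tau\le1$ and $\norm{\varphi}_1$ when $\tau\ge1$.

Let $\tau\ge1$ and $N=\lfloor m\rfloor$. The kernel $K=G_{1-\rho^2}$ stays in a bounded subset of the Schwartz class. Treating $|\zeta|\le1$ and $|\zeta|\ge1$ separately, we get
\[
\Bigl\lVert K(\cdot-\zeta)-\sum_{|\alpha|\le N}\frac{(-\zeta)^\alpha}{\alpha!}\partial^\alpha K\Bigr\rVert_{E_m}\le C|\zeta|^m\min\{1,|\zeta|^{N+1-m}\}.
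\]
The moments of $Q_m\varphi$ of order at most $N$ vanish. Therefore
\[
\norm{e^{\tau L}Q_m\varphi}_{E_m}\le C\rho^m\int_{\R^n}|z|^m\min\{1,|\rho z|^{N+1-m}\}\,|Q_m\varphi(z)|\,dz .
\]
Since $Q_m$ is bounded on $E_m$, the claims for $Q_me^{\tau L}\varphi$ follow, the limit by dominated convergence.
Those for the other term follow from $Q_me^{\tau L}D\varphi=Q_me^{(\tau-1)L}(e^LD\varphi)$.
\end{proof}

\begin{lem}\label{lem:linear}
Let $w(0)\in E_m$, and let $w$ solve $(\partial_\tau-L)w=D\psi$ with $\norm{\psi(\tau)}_{E_m}\le Ce^{-\nu\tau}$.
If $0\le\mu\le m/2$ and $\mu<\nu$, then the limits $d_\alpha=\lim_{\tau\to+\infty}e^{|\alpha|\tau/2}\int H_\alpha w(\tau)\,dy$ exist for $|\alpha|\le2\mu$, and
\[
\Bigl\lVert w(\tau)-\sum_{|\alpha|\le2\mu}d_\alpha e^{-|\alpha|\tau/2}\partial^\alpha G\Bigr\rVert_{E_m}=o(e^{-\mu\tau}).
\]
Here $d_0=\int w(0)\,dy$.
\end{lem}

\begin{proof}
For $|\alpha|\le m$, the coefficient $w_\alpha=\int H_\alpha w\,dy$ satisfies
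\[
e^{|\alpha|\tau/2}w_\alpha(\tau)=w_\alpha(0)-\int_0^\tau e^{|\alpha|s/2}\int_{\R^n}\psi(s)\,DH_\alpha\,dy\,ds .
\]
If $|\alpha|\le2\mu$, this gives $w_\alpha=d_\alpha e^{-|\alpha|\tau/2}+O(e^{-\nu\tau})$. If $2\mu<|\alpha|\le m$, it gives $w_\alpha=o(e^{-\mu\tau})$.

It remains to estimate $Q_mw$. The term $Q_me^{\tau L}w(0)$ is $o(e^{-m\tau/2})$.
By \eqref{eq:sg1}, the part of the Duhamel integral over $(\tau-2,\tau)$ is $O(e^{-\nu\tau})$.
For $s<\tau-2$, the quantity $e^{\mu\tau}\norm{Q_me^{(\tau-s)L}D\psi(s)}_{E_m}$ is at most $Ce^{(\mu-\nu)s}$, and it tends to $0$ for each fixed $s$.
Dominated convergence finishes the proof.
\end{proof}

\begin{lem}\label{lem:bounded}
If $u_0\in E_m$, then $\sup_{\tau\ge0}\norm{v(\tau)}_{E_m}<+\infty$.
\end{lem}

\begin{proof}
The weights $\omega_R=\min\{\jb{x},R\}^m$ satisfy $\omega_R(x)\le C\jb{x-y}^m\omega_R(y)$ uniformly in $R\ge1$. Since $|f(u)|\le C|u|$, \eqref{I} yields
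\[
\norm{\omega_Ru(t)}_1\le C_T\norm{u_0}_{E_m}+C_T\int_0^t(t-s)^{-1/2}\norm{\omega_Ru(s)}_1\,ds,\qquad 0<t\le T .
\]
The singular Gronwall inequality \cite[Lemma 7.1.1]{H} and the limit $R\to+\infty$ show that $v$ is locally bounded in $E_m$.
By Proposition \ref{pro:EZ}, $v$ is bounded in $L^\infty$. Thus \eqref{eq:v}--\eqref{eq:sg1} give
\[
\norm{v(\tau)}_{E_m}\le C\norm{v(T)}_{E_m}+Ce^{-\sigma T}\sup_{T\le s\le\tau}\norm{v(s)}_{E_m},\qquad\tau\ge T,
\]
with $C$ independent of $T$. For large $T$ the last term can be absorbed.
\end{proof}

\begin{lem}\label{lem:resolvent}
Let $\gamma>0$. Then $R_\gamma$ maps $\cG$ into $\cG$, commutes with each $\Pi_j$, and satisfies
\[
-(L+\gamma)R_\gamma=I-\Pi_{2\gamma},\qquad \Pi_{2\gamma}R_\gamma=0 .
\]
Consequently $(\partial_\tau-L-\gamma)S_\gamma F=F$ for $F\in\cG[\tau]$.
\end{lem}

\begin{proof}
Let $\rho=e^{-s/2}$. The identity $G_{1-\rho^2}(y-\rho z)G(z)=G(y)G_{1-\rho^2}(z-\rho y)$ gives Mehler's formula $e^{sL}(Gh)=GP_sh$, where
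\begin{equation}\label{eq:Mehler}
P_sh(y)=\int_{\R^n}h\bigl(\rho y+\sqrt{1-\rho^2}\,z\bigr)G(z)\,dz,\qquad \partial^\alpha P_sh=\rho^{|\alpha|}P_s\partial^\alpha h .
\end{equation}
Let $N=\lfloor2\gamma\rfloor$ and $Gh=Q_{2\gamma}F$. We claim that for each $\alpha$ there are $C,K$ with
\[
|\partial^\alpha P_sh(y)|\le C\rho^{N+1}\jb{y}^K,\qquad s\ge0 .
\]
For $|\alpha|\ge N+1$ this is clear from \eqref{eq:Mehler}.
For $|\alpha|\le N$ we have $\int(\partial^\alpha P_sh)G\,dy=0$, by integration by parts and the vanishing of the moments of $GP_sh$. Hence
\begin{equation}\label{eq:mean}
\partial^\alpha P_sh(y)=\int_{\R^n}\bigl(\partial^\alpha P_sh(y)-\partial^\alpha P_sh(z)\bigr)G(z)\,dz,
\end{equation}
and the claim follows from the mean value theorem by downward induction on $|\alpha|$.

Since $(N+1)/2>\gamma$, the integral in \eqref{eq:R} defines an element of $\cG$. Applying $L+\gamma$ to the integrand amounts to differentiating it in $s$, so $L+\gamma$ maps the integral to $-Q_{2\gamma}F$.
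The stated properties of $R_\gamma$ follow. The identity for $S_\gamma$ is then a telescoping sum.
\end{proof}

We shall repeatedly compare coefficients, using the following elementary fact: if a finite sum $\sum_{\gamma\le\mu}e^{-\gamma\tau}P_\gamma(\tau)$ with polynomials $P_\gamma$ is $o(e^{-\mu\tau})$, then all $P_\gamma$ vanish.
In particular, the coefficients of an expansion of order $\mu$ are unique.

\begin{lem}\label{lem:translation}
Suppose that the solutions with data $u_0$ and $u_0(\cdot-z)$ have expansions of order $\mu$, with coefficients $U_\gamma$ and $U^z_\gamma$. Then, in the sense of distributions,
\[
U_\gamma^z=\sum_{0\le r\le2\gamma}\frac{(-z\cdot\nabla)^r}{r!}\,U_{\gamma-r/2},\qquad 0\le\gamma\le\mu .
\]
\end{lem}

\begin{proof}
In similarity variables, the translated solution is $v(\tau,y-e^{-\tau/2}z)$. Its pairing with $\chi\in C_c^\infty$ equals $\int v(\tau,y)\chi(y+e^{-\tau/2}z)\,dy$.
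Insert the expansion of $v$ and the Taylor expansion of $\chi$, whose remainder is uniform in $y$, and compare coefficients.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:expansion}}

For $\mu\ge0$, put
\[
V_\mu=\sum_{\gamma_{j,k}\le\mu}e^{-\gamma_{j,k}\tau}\Phi_{j,k}(\tau),\qquad
\cF_\mu=\sum_{\gamma_{j,k}\le\mu}e^{-\gamma_{j,k}\tau}F_{j,k}(\tau).
\]
Both depend only on the $c_\alpha$ with $|\alpha|\le2\mu$.

\begin{lem}\label{lem:Taylor}
For all $m,\mu\ge0$ we have $\norm{f(V_\mu)-\cF_\mu}_{E_m}=o(e^{-\mu\tau})$.
\end{lem}

\begin{proof}
This is clear if $f$ is a polynomial, so let $M\ne0$. Put $\varepsilon=\frac12\min\{\sigma,1/2\}$ and fix an integer $J\ge p$ with $J\varepsilon>\mu$. Then
\begin{equation}\label{eq:Taylor}
\Bigl|f(M(1+Z))-f(M)\sum_{r<J}\binom prZ^r\Bigr|\le C|Z|^J\qquad\text{for all }Z\in\R .
\end{equation}
Indeed, for $|Z|\le1/2$ this is Taylor's formula for $f(M)(1+Z)^p$. For $|Z|\ge1/2$, each term on the left is at most $C|Z|^J$.

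Write $V_\mu=MG(1+Z)$. Since the profiles lie in $\cG[\tau]$, we have $|Z(\tau,y)|\le Ce^{-\varepsilon\tau}\jb{y}^K$ for some $K$. By homogeneity and \eqref{eq:Taylor},
\[
\Bigl|f(V_\mu)-f(M)G^p\sum_{r<J}\binom prZ^r\Bigr|\le Ce^{-J\varepsilon\tau}\jb{y}^{JK}G^p ,
\]
which is $o(e^{-\mu\tau})$ in $E_m$.
The subtracted expression is a finite sum of terms $e^{-\gamma_{j,k}\tau}\widehat F_{j,k}$ with $\widehat F_{j,k}\in\cG[\tau]$.
If $\gamma_{j,k}\le\mu$, then $\widehat F_{j,k}=F_{j,k}$, because the powers $r\ge J$ and the profiles omitted from $V_\mu$ contribute to \eqref{eq:F} only at exponents larger than $\mu$.
The other terms are $o(e^{-\mu\tau})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:expansion}]
For $0\le\mu\le m/2$, consider the assertion
\[
(\mathrm A_\mu)\qquad \norm{v-V_\mu}_{E_m}=o(e^{-\mu\tau})\ \text{ for some constants }c_\alpha,\ |\alpha|\le2\mu,\text{ with }c_0=M.
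\]
Lemmas \ref{lem:bounded} and \ref{lem:linear}, with $\nu=\sigma$, give $(\mathrm A_0)$.
It suffices to show that $(\mathrm A_\mu)$ implies $(\mathrm A_{\mu'})$ whenever $\mu<\mu'<\mu+\sigma$ and $\mu'\le m/2$.

With the constants from $(\mathrm A_\mu)$, define
\[
W=\sum_{k\ge1,\ \gamma_{j,k}\le\mu+\sigma}e^{-\gamma_{j,k}\tau}\Phi_{j,k}(\tau).
\]
Only indices $j\le2\mu$ occur, so no further constants are needed.
By \eqref{eq:Phi} and Lemma \ref{lem:resolvent}, $W$ solves $(\partial_\tau-L)W=e^{-\sigma\tau}D\cF_\mu$. Hence $v-W$ solves
\[
(\partial_\tau-L)(v-W)=D\psi,\qquad \psi=e^{-\sigma\tau}\bigl(f(v)-f(V_\mu)\bigr)+e^{-\sigma\tau}\bigl(f(V_\mu)-\cF_\mu\bigr).
\]
By $(\mathrm A_\mu)$, \eqref{eq:Lip}, and Lemma \ref{lem:Taylor}, we have $\norm{\psi}_{E_m}\le Ce^{-(\mu+\sigma)\tau}$. Lemma \ref{lem:linear} gives
\[
v=W+\sum_{|\alpha|\le2\mu'}d_\alpha e^{-|\alpha|\tau/2}\partial^\alpha G+o(e^{-\mu'\tau})\qquad\text{in }E_m .
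\]
Comparison with $(\mathrm A_\mu)$ shows that $d_\alpha=c_\alpha$ for $|\alpha|\le2\mu$.
Set $c_\alpha=d_\alpha$ for $2\mu<|\alpha|\le2\mu'$; this does not change $W$.
Discarding the terms of $W$ with exponents larger than $\mu'$, we obtain $(\mathrm A_{\mu'})$. This proves \eqref{eq:expansion}.

The sums $U_\gamma$ are unique. Since $U_{j/2}-\Phi_{j,0}$ depends only on the $c_\alpha$ with $|\alpha|<j$, the constants are unique as well.

The operators $\Pi_j$ and $R_\gamma$ preserve parity, and $D$ reverses it. By induction, $\Phi_{j,k}$ and $F_{j,k}$ have parity $(-1)^{j+k}$.
Suppose that $\deg\Phi_{j,k'}\le\lfloor k'/k_*\rfloor$ for all $j$ and all $k'<k$. Then $\deg F_{j,k-1}\le\lfloor(k-1)/k_*\rfloor$ by \eqref{eq:F}.
By \eqref{eq:S}, the degree increases by at most one, and only if $\Pi_{j+2k\sigma}DF_{j,k-1}\ne0$.
This requires $j+2k\sigma$ to be an integer with the parity of $j+k$. Equivalently, $k(2\sigma+1)=kn(p-1)$ is even, that is, $k_*$ divides $k$.
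Hence $\deg\Phi_{j,k}\le\lfloor k/k_*\rfloor$.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}

We argue by induction on $k$. Write $B_k(\tau)=\delta_{1/t}\cB_k(t)$, and let $W_k$ be the part of $B_k$ coming from the integral term. It solves
\[
(\partial_\tau-L)W_k=e^{-\sigma\tau}Df_\tau(B_{k-1}),\qquad W_k(0)=0 .
\]
By \eqref{eq:sg1} and induction, each $B_k$ is bounded in $E_m$.
The difference $w=v-W_k$ solves $(\partial_\tau-L)w=D\psi$ with $\psi=e^{-\sigma\tau}(f_\tau(v)-f_\tau(B_{k-1}))$.

Let $0\le\mu\le m/2$ and $\mu<(k+1)\sigma$. If $k=0$, Lemma \ref{lem:linear} applies with $\nu=\sigma$.
If $k\ge1$, choose $\mu_0\in[0,m/2]$ with $\mu-\sigma<\mu_0<k\sigma$. By \eqref{eq:Lip} and the inductive hypothesis, the lemma applies with $\nu=\mu_0+\sigma$.
The limits $d_\alpha$ do not depend on $\mu$. As $\mu$ varies, they are defined for all $\alpha$ occurring in $\cB_k$, and we take $b_{k,\alpha}=d_\alpha$.
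Terms with $|\alpha|>2\mu$ are $o(e^{-\mu\tau})$, so $\norm{v-B_k}_{E_m}=o(e^{-\mu\tau})$. \qed

\subsection{Proof of Theorem \ref{th:terms}}

To see that a profile is nonzero, we continue it to $\mathbb C^n$ and compute its growth along the ray $y=ira$, $r\to+\infty$. There $G$ is large, and the highest power of $G$ dominates.

For $\beta\ge0$ and $d\in\Z$, let $\cE(\beta,d)$ be the space of entire functions $h$ on $\mathbb C^n$ such that
\[
|h(x+i\eta)|\le C\jb{x}^K\jb{\eta}^de^{\beta|\eta|^2/4},\qquad x,\eta\in\R^n,
\]
for some $C,K\ge0$. Under multiplication the indices $\beta$ and $d$ add.
Polynomials of degree $d$ belong to $\cE(0,d)$, and $G^{p-1}\in\cE(p-1,0)$. If $\beta'<\beta$, then $\cE(\beta',d')\subset\cE(\beta,d)$ for all $d,d'$.

\begin{lem}\label{lem:entire}
Let $\beta>0$ and $h\in\cE(\beta,d)$.
\begin{itemize}
\item[\rm(1)] $\partial^\alpha h\in\cE(\beta,d+|\alpha|)$, and for $y=i\eta$ we have
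\[
\partial^\alpha h(y)=(-\beta y/2)^\alpha h(y)+O\bigl(\jb{\eta}^{d+|\alpha|-1}e^{\beta|\eta|^2/4}\bigr).
\]
\item[\rm(2)] $G^{-1}R_\gamma(Gh)\in\cE(\beta,d-2)$ for every $\gamma>0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The first claim is Cauchy's inequality on polydiscs of radius $1/\jb{\eta}$.
For the second, write $h=e^{-\beta y\cdot y/4}\tilde h$. On the unit polydisc centered at $i\eta$ we have $\tilde h=O(\jb{\eta}^d)$. So every derivative of $\tilde h$ at $i\eta$ is $O(\jb{\eta}^d)$, and the Leibniz rule applies.

(2) The finite sum in \eqref{eq:R} contributes a polynomial, and $Q_{2\gamma}$ changes $h$ by a polynomial. So we may assume that $Gh=Q_{2\gamma}(Gh)$.
Formula \eqref{eq:Mehler} extends $P_sh$ to $\mathbb C^n$. For $s\le1$ we have $\rho^2\le1-s/2$, whence
\[
|P_sh(x+i\eta)|\le C\jb{x}^K\jb{\eta}^de^{\beta|\eta|^2/4}e^{-\beta s|\eta|^2/8}.
\]
Integration over $s\in(0,1)$ gains the factor $\jb{\eta}^{-2}$.
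For $s\ge1$ we have $\rho^2\le1/e<1/2$. With $N=\lfloor2\gamma\rfloor$, the derivatives of $P_sh$ of order $N+1$ are therefore bounded by $C\rho^{N+1}\jb{x}^{K}e^{\beta|\eta|^2/8}$.
The identity \eqref{eq:mean} remains valid for complex $y$, and the same downward induction gives
\[
|P_sh(x+i\eta)|\le C\rho^{N+1}\jb{x}^{K'}\jb{\eta}^{N+1}e^{\beta|\eta|^2/8}.
\]
Thus the integral over $s\ge1$ belongs to $\cE(\beta/2,N+1)\subset\cE(\beta,d-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:terms} (1)]
Put $h_{j,k}=\Phi_{j,k}/G$ and $g_{j,k}=F_{j,k}/G$. Note that
\[
G^{-1}LG=\Delta-\tfrac12y\cdot\nabla,\qquad G^{-1}DG=D-\tfrac12a\cdot y
\]
as operators. By \eqref{eq:S}--\eqref{eq:F}, Lemma \ref{lem:entire}, and induction on $k$,
\begin{equation}\label{eq:classes}
h_{j,k}\in\cE\bigl(k(p-1),j-k\bigr)[\tau],\qquad g_{j,k}\in\cE\bigl((k+1)(p-1),j-k\bigr)[\tau].
\end{equation}
Fix $\tau$ and $k\ge1$, and let $\beta=k(p-1)$. We evaluate the equation
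\[
\bigl(\partial_\tau-k\sigma-\Delta+\tfrac12y\cdot\nabla\bigr)h_{0,k}=\bigl(D-\tfrac12a\cdot y\bigr)g_{0,k-1}
\]
at $y=ira$. By Lemma \ref{lem:entire} (1) and \eqref{eq:classes},
\[
-\frac{\beta(\beta+1)}4(y\cdot y)\,h_{0,k}=-\frac{\beta+1}2(a\cdot y)\,g_{0,k-1}+O\bigl(r^{1-k}e^{\beta r^2|a|^2/4}\bigr).
\]
Let $\omega(r)=2f(M)G^{p-1}(ira)/(irM)$. Since $f(M)\neq0$, $|\omega|$ is a positive multiple of $r^{-1}e^{(p-1)r^2|a|^2/4}$. Hence
\begin{equation}\label{eq:ray}
k(p-1)\,h_{0,k}(ira)=\frac2{ir}\,g_{0,k-1}(ira)+o(|\omega|^k).
\end{equation}
Let $\Lambda(Y)=(1-Y)^{-1/(p-1)}=\sum_k\lambda_kY^k$. Then all $\lambda_k$ are positive. Also $(p-1)\Lambda'=\Lambda^p$, so $k(p-1)\lambda_k$ is the coefficient of $Y^{k-1}$ in $\Lambda^p$.
Starting from $h_{0,0}=M$, we deduce from \eqref{eq:F} and \eqref{eq:ray} by induction that
\[
h_{0,k}(ira)=M\omega(r)^k\bigl(\lambda_k+o(1)\bigr)\qquad(r\to+\infty).
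\]
Any other pair $(j,k')$ with $\gamma_{j,k'}=k\sigma$ has $k'<k$. By \eqref{eq:classes}, it contributes $o(|\omega|^k)$ on the ray.
So the entire function $U_{k\sigma}/G$ is not identically zero, and neither is its restriction to $\R^n$. For $k=0$ we simply have $U_0=MG$.

Now let $\gamma=\gamma_{j,k}\le m/2$. By Lemma \ref{lem:translation}, $U^z_\gamma$ is a polynomial in $z$ whose homogeneous part of degree $j$ is $(-z\cdot\nabla)^jU_{k\sigma}/j!$.
This part is nonzero for $z\ne0$, since directional derivatives are injective on $\cG$. Hence $U_\gamma^z=0$ only for $z$ in a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:terms} (2)]
By Theorem \ref{th:expansion}, the profiles with $k<k_*$ do not depend on $\tau$. So the coefficient of $\tau$ in $U_{k_*\sigma}$ is $\Pi_{2k_*\sigma}DF_{0,k_*-1}$.
The function $\Pi_j\partial^\alpha G_\lambda$ is a polynomial in $\lambda$, and $\partial_\lambda G_\lambda=\Delta G_\lambda$. Expanding at $\lambda=1$, we find
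\begin{equation}\label{eq:proj}
\Pi_{|\alpha|+2l}\,\partial^\alpha G_\lambda=\frac{(\lambda-1)^l}{l!}\Delta^l\partial^\alpha G\qquad(l\in\Z_{\ge0}),
\end{equation}
while all other projections of $\partial^\alpha G_\lambda$ vanish.

If $k_*=1$, then $\sigma=l+1/2$ with $l\in\Z_{\ge0}$, and $F_{0,0}=f(M)\norm{G}_p^p\,G_{1/p}$. The coefficient is
\[
f(M)\norm{G}_p^p\,\frac{(1/p-1)^l}{l!}\,\Delta^lDG\ne0 .
\]

This covers $p=2$ with $n$ even. Let $p=2$ and $n=2N+1$, so that $\sigma=N\ge1$ and $k_*=2$. Then
\[
F_{0,1}=f(M)f'(M)(8\pi)^{-n/2}\,G\,R_NDG_{1/2}.
\]
With $\theta=e^{-s}$ we have $e^{sL}DG_{1/2}=\theta^{1/2}DG_{1-\theta/2}$. By \eqref{eq:proj}, the projections $\Pi_{2l+1}DG_{1/2}$ are the Taylor coefficients of $DG_{1-\theta/2}$ at $\theta=0$. Hence \eqref{eq:R} reads
\[
R_NDG_{1/2}=\fp\int_0^1\theta^{-N-1/2}DG_{1-\theta/2}\,d\theta .
\]
Here $\fp$ is Hadamard's finite part, that is, the value at $\gamma=N$ of the meromorphic continuation of the integral with $\theta^{-\gamma-1/2}$.

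Put $\lambda=1-\theta/2$ and $\vartheta=(1+\lambda)^{-1}=\frac12(1-\theta/4)^{-1}$. Multiplying Gaussians gives
$G\,DG_\lambda=(4\pi)^{-n/2}\vartheta^{n/2+1}DG_{1-\vartheta}$.
Applying \eqref{eq:proj} with $|\alpha|=2$ and $l=2N-1$, we obtain
\begin{equation}\label{eq:logcoef}
\Pi_{4N}DF_{0,1}=-\frac{f(M)f'(M)\,I_N}{(32\pi^2)^{n/2}\,2^{3N+1/2}\,(2N-1)!}\,\Delta^{2N-1}D^2G,
\end{equation}
where $I_N=\fp\int_0^1\theta^{-N-1/2}(1-\theta/4)^{-3N-1/2}\,d\theta$.
Since $Mf'(M)=pf(M)\neq0$, it remains to show that $I_N\ne0$.

For $\operatorname{Re}\gamma<1/2$, the substitution $\theta=4z^2/(3+z^2)$ gives
\[
\int_0^1\theta^{-\gamma-1/2}(1-\theta/4)^{-3N-1/2}d\theta=\frac{24}{4^{\gamma+1/2}\,3^{3N+1/2}}\int_0^1z^{-2\gamma}(3+z^2)^{\gamma+3N-1}dz .
\]
Continuing to $\gamma=N$, we see that $I_N$ is a positive multiple of
\[
\sum_{l=0}^{4N-1}\frac{w_l}{2l-2N+1},\qquad w_l=\binom{4N-1}{l}3^{-l}.
\]
We have $w_l/w_{l-1}=(4N-l)/(3l)$. Thus $w_N=w_{N-1}$ and, for $1\le r\le N-1$,
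\[
\frac{w_{N+r}}{w_{N+r-1}}=\frac{3N-r}{3(N+r)}\ge\frac{3(N-r)}{3N+r}=\frac{w_{N-1-r}}{w_{N-r}} .
\]
Hence $w_{N+r}\ge w_{N-1-r}$ for $0\le r\le N-1$. The terms with indices $N+r$ and $N-1-r$ have denominators $\pm(2r+1)$, so their sum is nonnegative.
The terms with $l\ge2N$ are positive. Therefore $I_N>0$.
\end{proof}

\begin{rem}
For $f(\xi)=\xi^2$ and $n=3$ we have $I_1=16\sqrt3/135$, and \eqref{eq:logcoef} becomes $-\frac{\sqrt3M^3}{8640\pi^3}\Delta D^2G$. This agrees with the coefficient computed in \cite{Y}.
\end{rem}

\subsection{Proof of Theorem \ref{th:optimal}}

We have $Mf'(M)=pf(M)\ne0$. So $g=f'(M)G^{p-1}$ vanishes nowhere, and $g\Psi_0=f(MG)$.
For $0<\gamma<1/2$ and $F\in\cG$, \eqref{eq:R} reduces to
\begin{equation}\label{eq:Rsmall}
R_\gamma DF=\int_0^\infty e^{\gamma s}e^{sL}DF\,ds .
\end{equation}

\begin{lem}\label{lem:Psi}
Let $k\ge1$ and $(k+1)\sigma\le1/2$. Then $\Psi_{k+1}\ne0$. Moreover, $\kappa_k=0$ for odd $k$, and $(-1)^{k/2}f(M)\kappa_k>0$ for even $k$.
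\end{lem}

\begin{proof}
Suppose that $\Psi_l=0$ for some $1\le l\le k+1$. By Lemma \ref{lem:resolvent}, $D(g\Psi_{l-1})$ lies in the range of $\Pi_{2l\sigma}$, so it is a polynomial times $G$.
It is also $O(\jb{y}^KG^p)$ for some $K$, and hence it vanishes. Then $g\Psi_{l-1}=0$ and $\Psi_{l-1}=0$. Since $\Psi_0\ne0$, the first assertion follows.

The function $\Psi_k$ has parity $(-1)^k$, so $\kappa_k=0$ for odd $k$. Let $k$ be even. By \eqref{eq:Rsmall},
\[
\kappa_k=f(M)f'(M)^k\int_{(0,\infty)^k}e^{\sigma(s_1+2s_2+\dots+ks_k)}I(s)\,ds,
\]
where
\[
I(s)=\int_{\R^n}(G^{p-1}e^{s_kL}D)\cdots(G^{p-1}e^{s_1L}D)\,G^p\,dy .
\]
The integral in $s$ converges absolutely, because $\norm{e^{sL}D\varphi}_1\le C(e^s-1)^{-1/2}\norm{\varphi}_1$ and $k\sigma<1/2$.
It suffices to prove that $(-1)^{k/2}I(s)>0$ for each $s$.

Replace the $l$th operator $D$ in $I(s)$ by the translation $\varphi\mapsto\varphi(\cdot+\epsilon_la)$, and call the result $J(\epsilon)$. Then $I(s)=\partial_{\epsilon_1}\cdots\partial_{\epsilon_k}J(0)$.
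All functions arising in $J$ are positive multiples of Gaussians $G_\lambda(\cdot+\xi a)$, with $\lambda$ independent of $\epsilon$. Indeed, the translation replaces $\xi$ by $\xi+\epsilon_l$, and
\begin{align*}
e^{sL}\bigl[G_\lambda(\cdot+\xi a)\bigr]&=G_{1-\rho^2+\rho^2\lambda}(\cdot+\rho\xi a),&\rho&=e^{-s/2},\\
G^{p-1}\,G_\lambda(\cdot+\xi a)&=C_\lambda\,e^{-(p-1)\vartheta|a|^2\xi^2/4}\,G_{\vartheta\lambda}(\cdot+\vartheta\xi a),&\vartheta&=\frac1{1+(p-1)\lambda},
\end{align*}
with $C_\lambda>0$. We start from $\xi=0$. Just before the $l$th multiplication, $\xi$ is therefore a linear form $\xi_l$ in $\epsilon_1,\dots,\epsilon_l$ with positive coefficients. Consequently
\[
J(\epsilon)=J(0)\,e^{-q(\epsilon)},\qquad q=\sum_{l=1}^k\beta_l\xi_l^2,\qquad J(0)>0,\quad\beta_l>0 .
\]
The monomial $\epsilon_1\cdots\epsilon_k$ occurs in $e^{-q}$ only through the term $(-q)^{k/2}/(k/2)!$.
All coefficients of $q^{k/2}$ are nonnegative, and this monomial has a positive coefficient in $\xi_k^k$. Hence $(-1)^{k/2}I(s)>0$.
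\end{proof}

\begin{proof}[Proof of Theorem \ref{th:optimal}]
Let $A_l(\tau)=\delta_{1/t}\cA_{0,l}(t)$. All estimates below are in $E_1$, and $\varepsilon>0$ may decrease from line to line.
For $l\ge1$, the change of variables $t=e^{-s}$ in $\int_0^1De^{(1-t)\Delta}f(MG_t)\,dt$ and \eqref{eq:Rsmall} give $A_l(0)=MG+\Psi_1$.
Moreover, $A_l$ solves $(\partial_\tau-L)A_l=e^{-\sigma\tau}Df(A_{l-1})$.

We claim that
\begin{equation}\label{eq:claim}
v-A_l=e^{-(l+1)\sigma\tau}\Psi_{l+1}+O\bigl(e^{-((l+1)\sigma+\varepsilon)\tau}\bigr)\qquad\text{if }(l+1)\sigma<1/2 .
\end{equation}
For $l=0$ this follows from Theorem \ref{th:expansion}, since $\Phi_{0,1}=\Psi_1$.
Let $1\le l\le k$, and assume \eqref{eq:claim} for $l-1$. Then both $v$ and $A_{l-1}$ are equal to $MG+O(e^{-\sigma\tau})$.
The function $f'$ is homogeneous of order $p-1$, hence locally H\"older continuous. Therefore
\begin{equation}\label{eq:diff}
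\begin{split}
f(v)-f(A_{l-1})&=(v-A_{l-1})\int_0^1f'\bigl(A_{l-1}+\theta(v-A_{l-1})\bigr)\,d\theta\\
&=e^{-l\sigma\tau}g\Psi_l+O\bigl(e^{-(l\sigma+\varepsilon)\tau}\bigr).
\end{split}
\end{equation}
It follows that
\[
w=v-A_l-e^{-(l+1)\sigma\tau}S_{(l+1)\sigma}D(g\Psi_l)
\]
has zero mass and satisfies the hypotheses of Lemma \ref{lem:linear} with $m=1$ and $\nu=(l+1)\sigma+\varepsilon$.
If $(l+1)\sigma<1/2$, take $\mu$ with $(l+1)\sigma<\mu<\min\{\nu,1/2\}$. This proves \eqref{eq:claim}, and with Lemma \ref{lem:Psi} it proves (1).

Now let $l=k$ and $(k+1)\sigma=1/2$. Taking $\mu=1/2$, we get $w=e^{-\tau/2}(b\cdot\nabla G+o(1))$ for some $b\in\R^n$.
Since $\Pi_1D(g\Psi_k)=\kappa_kDG$, we have $S_{1/2}D(g\Psi_k)=\tau\kappa_kDG+\Psi_{k+1}$. This is the first expansion in (2).

Next, $\widetilde\cA_{0,k+1}(t)-\cA_{0,k}(t)=\Theta(\tau)\,t^{-1/2}\delta_tDG$, where
\[
\Theta(\tau)=\int_0^\tau e^{k\sigma s}\int_{\R^n}\bigl(f(A_k(s))-f(A_{k-1}(s))\bigr)\,dy\,ds ;
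\]
here we used $1/2-\sigma=k\sigma$. By \eqref{eq:diff} and $v-A_k=O((1+\tau)e^{-\tau/2})$, the integrand in $s$ equals $\kappa_k+O(e^{-\varepsilon s})$.
So $\Theta(\tau)-\kappa_k\tau$ converges, which gives the second expansion.
Finally, $\Pi_1\Psi_{k+1}=0$ and $\Psi_{k+1}\ne0$, so $\Psi_{k+1}+b'\cdot\nabla G\ne0$ for every $b'$. The statements on $\kappa_k$ are in Lemma \ref{lem:Psi}.
\end{proof}

\subsection{Proof of Theorem \ref{th:necessity}}

\begin{proof}[Proof of (1)]
We first choose a datum whose leading term is a dipole; compare \cite{HK}.
Let $u_0=\lambda\varphi$, where $\lambda>0$, $\varphi\in C_c^\infty$, $\int\varphi\,dx=0$, and $\int(a\cdot x)\varphi\,dx\ne0$.
By \eqref{I} and Proposition \ref{pro:EZ},
\[
\norm{u(t)}_1\le C\lambda(1+t)^{-1/2}+C\lambda^{p-1}\int_0^t(t-s)^{-1/2}(1+s)^{-1/2-\sigma}\norm{u(s)}_1\,ds .
\]
Since $\int_0^t(t-s)^{-1/2}(1+s)^{-1-\sigma}ds\le C(1+t)^{-1/2}$, we obtain $\norm{u(t)}_1\le C\lambda(1+t)^{-1/2}$ for small $\lambda$. Hence $\int_0^\infty\norm{f(u(t))}_1\,dt\le C\lambda^p$.

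Apply Theorem \ref{th:general} with $m=1$. As $M=0$, we have $\cB_k=0$ when $(k+1)\sigma\le1/2$, and $\cB_k=b\cdot\nabla G_t$ for the first larger $k$. Thus
\[
v=e^{-\tau/2}(\phi+o(1))\quad\text{in }E_1,\qquad\phi=b\cdot\nabla G .
\]
Taking first moments in \eqref{I} gives $b=-\int xu_0\,dx+a\int_0^\infty\!\int f(u)\,dx\,dt$. We fix $\lambda$ so small that $a\cdot b\ne0$.

Suppose that, for every $z\in\R^n$, the solution with datum $u_0(\cdot-z)$ has expansions of all orders.
The polynomial in $z$ given by Lemma \ref{lem:translation} then takes all its values in $L^1[\tau]$, so its coefficients lie in $L^1[\tau]$.
Hence $\partial^\alpha U_\gamma\in L^1[\tau]$ for all $\alpha$ and $\gamma$, and every $U_\gamma$ is smooth in $y$.

Let $\gamma=\sigma+p/2$. By homogeneity, $f(v)=e^{-p\tau/2}(f(\phi)+o(1))$ in $L^1$. So \eqref{eq:v} gives, in $L^1$,
\[
v(\tau+1)-e^Lv(\tau)=e^{-\gamma\tau}(K+o(1)),\qquad K=\int_0^1e^{-\gamma s}e^{(1-s)L}Df(\phi)\,ds .
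\]
Comparing coefficients, we find $K=e^{-\gamma}U_\gamma(\tau+1)-e^LU_\gamma(\tau)$. Thus $K$ is smooth. In the sense of distributions,
\[
(L+\gamma)K=e^LDf(\phi)-e^{-\gamma}Df(\phi),
\]
so $Df(\phi)=f'(\phi)D\phi$ is smooth too.
Now $\phi(0)=0$ and $D\phi(0)=-\frac12(a\cdot b)G(0)\ne0$. It follows that $f'$ is smooth near $0$.
A homogeneous function that is smooth at $0$ is a polynomial, which is a contradiction. Some translate of $u_0$ therefore has the required property.
\end{proof}

\begin{proof}[Proof of (2)]
For $T\ge2$, let $\chi(x)=\bigl(1+T^\mu e^{-\jb{x/\sqrt T}}\bigr)^{-1}$. Then
\[
|\nabla\chi|\le CT^{-1/2}\chi,\qquad|\Delta\chi|\le CT^{-1}\chi,\qquad\chi\le\min\bigl\{1,\,T^{-\mu}e^{\jb{x/\sqrt T}}\bigr\},
\]
and $\chi\ge1/2$ for $|x|\ge\mu\sqrt T\log T$.
By Proposition \ref{pro:EZ}, $u\ge0$ and $|f(u)|\le Ct^{-1/2}u$. Hence
\[
\frac d{dt}\int u\chi\,dx=\int\bigl(u\Delta\chi-f(u)D\chi\bigr)\,dx\ge-C\bigl(T^{-1}+(Tt)^{-1/2}\bigr)\int u\chi\,dx .
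\]
Integrating over $(0,T)$ gives $\int u_0\chi\,dx\le C\int u(T)\chi\,dx$, with $C$ independent of $T$.
We insert the expansion of $u(T)$. Since $e^{\jb{y}}\cG\subset L^1$, the upper bounds for $\chi$ yield
\[
\int_{|x|\ge\mu\sqrt T\log T}u_0\,dx\le CT^{-\mu}(\log T)^\ell
\]
for some $\ell$. So $\int_{|x|\ge R}u_0\,dx=O(R^{-m'})$ for every $m'<2\mu$, and the assertion follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{EZ} M. Escobedo and E. Zuazua, Large time behavior for convection-diffusion equations in $\R^N$, J. Funct. Anal. 100 (1991), 119--161.
\bibitem{FS} I. Fukuda and S. Sato, Higher-order asymptotic profiles of solutions to the Cauchy problem for the convection-diffusion equation with variable diffusion, arXiv:2405.00896.
\bibitem{GW} Th. Gallay and C. E. Wayne, Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^2$, Arch. Ration. Mech. Anal. 163 (2002), 209--258.
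\bibitem{H} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HK} Y. C. Huang and R. Kusaba, On the optimal decay rate of global solutions to the convection-diffusion equation with zero-mass initial data, arXiv:2607.05158.
\bibitem{IK} K. Ishige and T. Kawakami, Asymptotic expansions of solutions of the Cauchy problem for nonlinear parabolic equations, J. Anal. Math. 121 (2013), 317--351.
\bibitem{K} R. Kusaba, Higher order asymptotic expansions for the convection-diffusion equation in the Fujita-subcritical case, Nonlinear Anal. Real World Appl.; arXiv:2406.01777.
\bibitem{W} C. E. Wayne, Invariant manifolds for parabolic partial differential equations on unbounded domains, Arch. Ration. Mech. Anal. 138 (1997), 279--306.
\bibitem{Y} M. Yamamoto, Nonlinear distortion of symmetry in solutions to the convection-diffusion equation of Burgers type, arXiv:2509.21909.
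\bibitem{Z93} E. Zuazua, Weakly nonlinear large time behavior in scalar convection-diffusion equations, Differential Integral Equations 6 (1993), 1481--1491.
\bibitem{Z20} E. Zuazua, Asymptotic behavior of scalar convection-diffusion equations, arXiv:2003.11834.
\end{thebibliography}
\end{document}
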